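\documentclass[a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\R[1]{\mathbb{R}^{#1}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Near}{\operatorname{Near}}
\newcommand{\Del}{\operatorname{Del}}
\newcommand{\Cech}{\operatorname{\textnormal{\v{C}}}}
\newcommand{\DC}{\operatorname{\textnormal{Del\v{C}}}}

\title{Relative persistent homology by Delaunay coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Blaser and Brun showed that the persistent homology of a point cloud
  \(X \subseteq \R{d}\) relative to a subset \(A\) can be read off
  from a Delaunay complex in \(\R{d+1}\). This note gives a short
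  proof of their theorem. We rewrite a convex combination of data
  points in Delaunay coordinates and then discard the vertices that
  are far from its mean. Two straight-line homotopies show that this
  is a homotopy equivalence, at all scales at once and without any
  general position assumption. Neither the Nerve Lemma nor discrete
  Morse theory is used.
\end{abstract}

{\small\textbf{\textit{Keywords---}} relative persistent homology,
  Delaunay-\v{C}ech complex, Delaunay triangulation, variance}

\section{Introduction}\label{sec:intro}

The \v{C}ech complex of a point cloud is easy to define but
exponentially large. In low dimensions one therefore computes with
subcomplexes of the Delaunay complex, and needs to know that the
homotopy type has not changed.

Results of this kind have been proved in two ways. Bauer and
Edelsbrunner \cite{BE} used discrete Morse theory to collapse the
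\v{C}ech complex of a point cloud in general position onto its
Delaunay-\v{C}ech complex. Alonso and others \cite{AKLL} used
collapses in a bifiltered setting, and Natarajan and others
\cite{NCBJ} extended the collapses of \cite{BE} to the chromatic
complexes of \cite{RB, CDES}. The second way is through the Nerve
Lemma. Blaser and Brun \cite{BB}, who introduced the relative
Delaunay-\v{C}ech complex, cover a subset of
\(\R{d} \times \R{d}\) by products of balls and thickened Voronoi
cells, apply a functorial Nerve Lemma, and compare the resulting nerve
with a Delaunay complex in \(\R{d+1}\).

We write down a homotopy inverse instead. Its ingredients have appeared
before. Rajan \cite{Rajan} showed that Delaunay coordinates minimize
variance, and related variance to smallest enclosing balls. Adams and
others \cite{AMMW} studied sublevel sets of the variance as a
relaxation of the \v{C}ech complex. Our trimming map is a variant of
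the pumping of measures used by Adams, Frick and Virk \cite{AFV}. We
have not seen these ideas combined to compare Delaunay and \v{C}ech
complexes.

This note contributes the following.
\begin{enumerate}
\item We prove the homotopy equivalence of \cite[Theorem 1.1]{BB} with
  one explicit homotopy. The only result quoted for it is that
  Delaunay triangulations exist.
\item The same maps and homotopies work at every scale. They also work
  for degenerate point clouds and for any height of the embedding in
  \(\R{d+1}\). They do not, however, give simplicial collapses.
\item We prove the accompanying size bound, with attention to
  degenerate input.
\end{enumerate}

The complex \(\DC(X,A)\) of \cite{BB} is built on the nerve of a
Voronoi diagram. We also treat the subcomplex \(\DC^T(X,A)\) built on
a Delaunay triangulation \(T\). The two agree when that nerve is
itself a triangulation.

\begin{theorem}\label{thm:main}
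  Let \(A \subseteq X \subseteq \R{d}\) be finite sets of
  cardinalities \(n_A\) and \(n_X\). Both \(\DC(X,A)\) and
  \(\DC^T(X,A)\) are filtered homotopy equivalent to the relative
  \v{C}ech complex \(\Cech(X,A)\).

  For fixed \(d\), the complex \(\DC^T(X,A)\) has
  \(O\bigl((n_X+n_A)^{\lceil (d+1)/2 \rceil}\bigr)\) simplices. So has
  \(\DC(X,A)\) if no \(d+2\) points of \(X\) lie on a common sphere.
\end{theorem}

In the arXiv version of \cite{BB}, the number
\(\lceil (d+1)/2 \rceil\) appears as a factor, and the nerve is
counted as if it were a triangulation. The number must be an exponent,
as in the bound of Seidel \cite{Seidel} quoted there, and the bound
for the nerve needs some hypothesis on \(X\). We give examples for both
points.

\Cref{sec:relative} fixes notation, and \cref{sec:complex} recalls the
relative Delaunay-\v{C}ech complex. In \cref{sec:maps} we construct
Delaunay coordinates and the trimming map, and in \cref{sec:homotopy}
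we combine them into the homotopy equivalence. The simplices are
counted in \cref{sec:size}.

\section{Relative Persistent Homology}\label{sec:relative}

Throughout, \(A \subseteq X \subseteq \R{d}\) are finite and \(X\) is
nonempty. For \(t > 0\), the simplices of the \v{C}ech complex
\(\Cech_t(X)\) are the nonempty subsets of \(X\) that fit in an open
ball of radius \(t\). The \emph{relative \v{C}ech complex}
\(\Cech(X,A)_t\) is the union of \(\Cech_t(X)\) and the full simplex
on \(A\). Its chain complex modulo that of the full simplex on \(A\)
is the chain complex of the pair \((\Cech_t(X), \Cech_t(A))\). Hence,
for nonempty \(A\), the reduced persistent homology of \(\Cech(X,A)\)
is the \emph{relative persistent homology} of \((X,A)\).

The realization \(|K|\) of a finite simplicial complex \(K\) is the
space of nonnegative functions \(\alpha\) on the vertices that have
sum one and whose support \(\supp \alpha\) is a simplex of \(K\). For
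a filtered complex \(K = (K_t)_{t>0}\) we put
\(|K| = \bigcup_t |K_t|\). A continuous map \(|K| \to |L|\) is
\emph{filtered} if it takes \(|K_t|\) into \(|L_t|\) for every \(t\).
It is a \emph{filtered homotopy equivalence} if it has a filtered
homotopy inverse, with both homotopies passing through filtered maps.
Such a map is a homotopy equivalence at each \(t\) and induces an
isomorphism on persistent homology.

\section{The Relative Delaunay-\v{C}ech Complex}\label{sec:complex}

Choose \(s > 0\) and a set \(X_2\) with \(A \cup X_2 = X\), for
example \(X\) or \(X \setminus A\). Put
\[
  Z_+ = A \times \{s\}, \qquad
  Z = Z_+ \cup (X_2 \times \{-s\}) \subseteq \R{d+1},
\]
and let \(\pr \colon \R{d+1} \to \R{d}\) forget the last coordinate.
For nonempty \(\sigma \subseteq Z\), let
\[
  r(\sigma) = \min_{c \in \R{d}} \max_{z \in \sigma} \|\pr z - c\|.
\]
Thus \(\pr \sigma \in \Cech_t(X)\) exactly when \(r(\sigma) < t\). We
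filter the full simplex on \(Z\) by the subcomplexes
\[
  F_t = \{\sigma \mid \sigma \subseteq Z_+ \text{ or } r(\sigma) < t\}.
\]

For \(q \in \R{d+1}\), write \(\Near(q)\) for the set of points of
\(Z\) nearest to \(q\). The \emph{Delaunay complex} \(\Del(Z)\) is the
nerve of the Voronoi cells, so its simplices are the nonempty subsets
of the sets \(\Near(q)\). The \emph{barycenter} of \(\alpha \in |F|\)
is \(b(\alpha) = \sum_z \alpha(z) z\). A \emph{Delaunay triangulation}
is a subcomplex \(T \subseteq \Del(Z)\) such that \(b\) maps \(|T|\)
homeomorphically onto the convex hull of \(Z\). Every finite set has
one: project the lower faces of the convex hull of the points
\((z, \|z\|^2)\) and triangulate the resulting subdivision without new
vertices \cite{DRS}. We fix any such \(T\) and define
\[
  \DC(X,A)_t = \Del(Z) \cap F_t, \qquad \DC^T(X,A)_t = T \cap F_t.
\]

The first of these is the complex of \cite[Section 6]{BB}, which is
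written there as \(j_1(\operatorname{del}(A)) \cup ND_t\), for large
\(s\). Indeed, \(ND_t\) consists of the simplices
\(\sigma \in \Del(Z)\) with \(r(\sigma) < t\), and
\(j_1(\operatorname{del}(A))\) is the Delaunay complex of \(A\) placed
at height \(s\). The latter consists of the simplices of \(\Del(Z)\)
contained in \(Z_+\). To see this, note that the points of \(Z_+\)
nearest to \((p,h)\) are those over the points of \(A\) nearest to
\(p\), and that \(\Near(p,h) \subseteq Z_+\) for large \(h\) if
\(A \neq \emptyset\).

\section{Delaunay Coordinates and Trimming}\label{sec:maps}

The \emph{mean} and \emph{variance} of \(\alpha \in |F|\) are taken
after projection:
\[
  m(\alpha) = \pr b(\alpha), \qquad
  v(\alpha) = \sum_z \alpha(z) \|\pr z - m(\alpha)\|^2.
\]
For every \(c \in \R{d}\) we have
\(\sum_z \alpha(z) \|\pr z - c\|^2 = v(\alpha) + \|m(\alpha) - c\|^2\).
Taking for \(c\) the center of the smallest ball containing
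\(\pr(\supp \alpha)\) gives
\begin{equation}\label{eq:variance}
  v(\alpha) \le r(\supp \alpha)^2.
\end{equation}

Let \(\alpha^*\) be the unique point of \(|T|\) with
\(b(\alpha^*) = b(\alpha)\). We call it the \emph{Delaunay
coordinates} of \(\alpha\). It depends continuously on \(\alpha\), it
has the same mean as \(\alpha\), and it equals \(\alpha\) when
\(\alpha \in |T|\).

\begin{lemma}\label{lem:coordinates}
  Let \(\alpha \in |F|\).
  \begin{enumerate}
  \item[(a)] We have \(v(\alpha^*) \le v(\alpha)\).
  \item[(b)] If \(\supp \alpha \in \Del(Z)\), then every set
    \(\Near(q)\) containing \(\supp \alpha^*\) also contains
    \(\supp \alpha\). In particular,
    \(\supp \alpha \cup \supp \alpha^* \in \Del(Z)\).
  \item[(c)] If \(\supp \alpha \subseteq Z_+\), then
    \(\supp \alpha^* \subseteq Z_+\).
  \end{enumerate}
\end{lemma}
\begin{proof}
  Since \(\alpha\) and \(\alpha^*\) have the same sum and the same
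  barycenter, the number
  \[
    \delta = \sum_z \bigl(\alpha(z) - \alpha^*(z)\bigr) \|z - q\|^2
  \]
  does not depend on \(q \in \R{d+1}\). Take any \(q\) with
  \(\supp \alpha^* \subseteq \Near(q)\), and let \(R\) be its distance
  to \(Z\). Then \(\delta = \sum_z \alpha(z)(\|z - q\|^2 - R^2)\). So
  \(\delta \ge 0\), with equality only if
  \(\supp \alpha \subseteq \Near(q)\). If
  \(\supp \alpha \in \Del(Z)\), the same argument with \(\alpha\) and
  \(\alpha^*\) exchanged gives \(\delta \le 0\). This proves (b).

  Next take \(q = (m(\alpha), 0)\). Every \(z \in Z\) satisfies
  \(\|z - q\|^2 = \|\pr z - m(\alpha)\|^2 + s^2\), so
  \(\delta = v(\alpha) - v(\alpha^*)\), and (a) follows. For (c), a
  point of \(|F|\) is supported in \(Z_+\) exactly when its barycenter
  has last coordinate \(s\).
\end{proof}

A point of small variance may still put a little weight on distant
vertices. We now remove that weight. Since \(r\) takes finitely many
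values, there is an \(\varepsilon > 0\) such that
\begin{equation}\label{eq:gap}
  r(\tau)^2 < r(\sigma)^2 + \varepsilon
  \quad \text{implies} \quad r(\tau) \le r(\sigma).
\end{equation}
The \emph{trimming map} \(\psi \colon |F| \to |F|\) is given by
\[
  \psi(\alpha)(z) = \frac{w_\alpha(z)}{\sum_{y \in Z} w_\alpha(y)},
  \qquad
  w_\alpha(z) = \alpha(z) \max\bigl\{0,\;
  v(\alpha) + \varepsilon - \|\pr z - m(\alpha)\|^2\bigr\}.
\]
Without the maximum, the weights would sum to exactly \(\varepsilon\).
So the denominator is at least \(\varepsilon\), and \(\psi\) is well
defined and continuous. Clearly
\(\supp \psi(\alpha) \subseteq \supp \alpha\).

\begin{lemma}\label{lem:trim}
  Let \(\alpha \in |F|\), let \(\sigma = \supp \alpha\), and let
  \(\tau = \supp \psi(\alpha) \cup \supp \psi(\alpha^*)\). Then
  \(r(\tau) \le r(\sigma)\).
\end{lemma}
\begin{proof}
  We have \(m(\alpha^*) = m(\alpha)\) and
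  \(v(\alpha^*) \le v(\alpha)\). By the definition of \(\psi\) and by
  \eqref{eq:variance}, every \(z \in \tau\) therefore satisfies
  \[
    \|\pr z - m(\alpha)\|^2 < v(\alpha) + \varepsilon
    \le r(\sigma)^2 + \varepsilon.
  \]
  Hence \(r(\tau)^2 < r(\sigma)^2 + \varepsilon\), and \eqref{eq:gap}
  applies.
\end{proof}

\section{The Homotopy Equivalence}\label{sec:homotopy}

In this section \(K\) denotes either \(\Del(Z)\) or \(T\), filtered by
\(K_t = K \cap F_t\).

\begin{proposition}\label{prop:inclusion}
  The inclusion \(|K| \to |F|\) is a filtered homotopy equivalence,
  with homotopy inverse \(\alpha \mapsto \psi(\alpha^*)\).
\end{proposition}
\begin{proof}
  Move \(\alpha \in |F|\) along a straight line to \(\psi(\alpha)\),
  and from there along a straight line to \(\psi(\alpha^*)\):
  \[
    H_u(\alpha) =
    \begin{cases}
      (1-2u)\,\alpha + 2u\,\psi(\alpha)
      & \text{if } 0 \le u \le 1/2, \\
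      (2-2u)\,\psi(\alpha) + (2u-1)\,\psi(\alpha^*)
      & \text{if } 1/2 \le u \le 1.
    \end{cases}
  \]
  With \(\sigma\) and \(\tau\) as in \cref{lem:trim}, the first
  segment is supported in \(\sigma\) and the second in \(\tau\).
  Moreover, \(\tau \subseteq \sigma \cup \supp \alpha^*\).

  If \(\sigma \in F_t\), then \(\tau \in F_t\). This is
  \cref{lem:trim} when \(r(\sigma) < t\), and
  \cref{lem:coordinates}(c) when \(\sigma \subseteq Z_+\). If
  \(\sigma \in K\), then \(\tau \in K\). This is
  \cref{lem:coordinates}(b) when \(K = \Del(Z)\), and it follows from
  \(\alpha^* = \alpha\) when \(K = T\).

  Thus the homotopy \(H\) preserves every \(|F_t|\) and every
  \(|K_t|\). It starts at the identity, and \(H_1\) takes values in
  \(|T| \subseteq |K|\). So \(H_1\) is a filtered map
  \(|F| \to |K|\), and \(H\) and its restriction to \(|K|\) are the
  two required homotopies.
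\end{proof}

The complex \(F\) differs from \(\Cech(X,A)\) only in that some
vertices may be doubled.

\begin{proposition}\label{prop:projection}
  The simplicial map \(\pr \colon F \to \Cech(X,A)\) is a filtered
  homotopy equivalence.
\end{proposition}
\begin{proof}
  Define \(\iota \colon X \to Z\) by \(\iota(x) = (x,s)\) for
  \(x \in A\) and \(\iota(x) = (x,-s)\) otherwise. Both \(\pr\) and
  \(\iota\) are filtered simplicial maps, and \(\pr \circ \iota\) is
  the identity. For \(\sigma \in F_t\), the set
  \(\sigma \cup \iota(\pr \sigma)\) has the same projection as
  \(\sigma\), and it equals \(\sigma\) if \(\sigma \subseteq Z_+\).
  It is therefore in \(F_t\). So the straight-line homotopy from
  \(\iota \circ \pr\) to the identity is filtered.
\end{proof}

Composing the two equivalences proves the first part of
\cref{thm:main}.

\section{Size of the Relative Delaunay-\v{C}ech Complex}\label{sec:size}

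We use the Upper Bound Theorem \cite{Stanley} in the following form:
for fixed \(k\), a simplicial \(k\)-sphere with \(n\) vertices has
\(O(n^{\lceil k/2 \rceil})\) simplices.

\begin{proposition}\label{prop:size}
  For fixed \(d\), the triangulation \(T\) has
  \(O\bigl((n_X+n_A)^{\lceil (d+1)/2 \rceil}\bigr)\) simplices. If no
  \(d+2\) points of \(X\) lie on a common sphere, then \(\Del(Z)\) has
  at most \(4^{d+1}\) times as many simplices as \(T\).
\end{proposition}
\begin{proof}
  The complex \(T\) triangulates a convex polytope of dimension
  \(k \le d+1\). Adding a cone over its boundary gives a simplicial
  \(k\)-sphere with at most \(n_X + n_A + 1\) vertices. This proves
  the first claim.

  For each \(\tau \in T\), choose \(q_\tau\) with
  \(\tau \subseteq \Near(q_\tau)\). Given \(\sigma \in \Del(Z)\), pick
  \(\alpha\) with support \(\sigma\) and let
  \(\tau = \supp \alpha^*\). Then \(\sigma \subseteq \Near(q_\tau)\)
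  by \cref{lem:coordinates}(b). At each of the heights \(\pm s\), the
  points of \(\Near(q_\tau)\) project to points of \(X\) equidistant
  from \(\pr q_\tau\), so there are at most \(d+1\) of them. Hence
  \(\Near(q_\tau)\) has at most \(2^{2d+2}\) subsets.
\end{proof}

Two examples explain the form of the bound. Both use that
\(\DC(X,A)\) contains the Delaunay complex of \(A\). First, if \(A\)
lies on a sphere, this complex has \(2^{n_A} - 1\) simplices, so the
hypothesis on \(X\) cannot simply be dropped. Second, let \(A = X\)
consist of the \(2n\) points \((i,0,0)\) and \((0,j,1)\) of \(\R{3}\),
where \(1 \le i, j \le n\). The points of \(A\) nearest to
\(\bigl(i, j, (i^2 - j^2 + 1)/2\bigr)\) are exactly \((i,0,0)\) and
\((0,j,1)\). This gives \(n^2\) Delaunay edges, which survive a small
perturbation into general position. So there is no bound linear in
\(n_X + n_A\).

The underlying complexes of \(\DC^T(X,A)\) and \(\DC(X,A)\) are \(T\)
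and \(\Del(Z)\), so \cref{prop:size} is the second part of
\cref{thm:main}.

\end{document}
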